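\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\im}{\mathbf i}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Uniform asymptotic normality and optimal rates in the\\ wavelet-based estimation of mixed Gaussian fractional processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

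\begin{document}
\maketitle

\begin{abstract}
We observe $\nu$ values of $Y=PX$, where $P$ is an unknown invertible matrix and $X$ consists of $n$ independent Gaussian fractional processes. We construct a two-step wavelet-based estimator of the memory parameters that has the same limit law as if $P$ were known. The convergence is uniform: the memory parameters may be equal, close or far apart, and $P$ need not be identifiable. We also determine the optimal rate for each entry of the demixing error, and show that the minimax risk for the memory parameters is of order $(n/\nu)^{\beta/(1+2\beta)}$ for all $n\le\nu$, where $\beta$ is the spectral smoothness. The two-step estimator of Abry, Didier and Li turns out to be inconsistent in part of its stated range. When the hidden components are correlated, the univariate rate can be attained at every fixed model, but not uniformly.
\end{abstract}

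\section{Introduction}

Spectra that behave like a power law at low frequencies are common in turbulence, network traffic, physiology and economics (see Pipiras and Taqqu \cite{PT}). When a system is recorded by several sensors, each record may superpose several such laws. A basic model for this situation is the mixed process
\begin{equation}\label{e:model}
Y(t)=PX(t)\in\R^n,\qquad t=1,\dots,\nu .
\end{equation}
The matrix $P$ is unknown, and the entries of the hidden process $X$ are independent Gaussian processes with memory parameters $d_1\le\dots\le d_n$.

Abry, Didier and Li \cite{ADL} estimate $P^{-1}$ by jointly diagonalizing the sample wavelet variance matrices at two fixed scales. They then run a univariate wavelet regression (Veitch and Abry \cite{VA}, Moulines et al.\ \cite{MRTa,MRTb}) on each demixed series, at scales of order $a=a(\nu)$, where
\begin{equation}\label{e:a}
\frac a\nu+\frac{\nu}{a^{1+2\beta}}\to0
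\end{equation}
and $\beta$ measures the smoothness of the spectra at the origin. Their demixing estimator converges at rate $\sqrt\nu$. Their main theorem states that the memory estimators are asymptotically normal at rate $\sqrt{\nu/a}$, with the limit law that one would get from $X$ itself. The model is held fixed, and equal memory parameters are allowed only if the high frequency behavior tells the components apart.

Later work has mostly used wavelet eigenvalue regression, which also allows for correlated components and for noise (Abry and Didier \cite{AD}, Abry et al.\ \cite{ABDW}, Lucas et al.\ \cite{LDWA}). In the central limit theorems of these papers, $\beta$ in \eqref{e:a} is replaced by a number no larger than the smallest nonzero gap between the $d_i$. The rate thus becomes arbitrarily slow as two parameters approach each other. Equal parameters require an additional condition of simple eigenvalues, and the case of general multiplicities is left open in \cite{AD}. In the fractional cointegration literature, Chen and Hurvich \cite{CH} obtain a centered joint limit law when all nonzero gaps exceed $1/2$, and Robinson \cite{R} treats bivariate stationary systems. For a growing number of components, Abry et al.\ \cite{ADOW} consistently recover the distribution of the exponents when $n=o(\sqrt{\nu/a})$.

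In this paper we remove all conditions on the configuration of the memory parameters, and find the optimal rates of estimation. The method keeps the two steps of \cite{ADL}, but changes the first.
\begin{enumerate}
\item[$(S1)$] \textbf{Demixing.} Jointly diagonalize the sample wavelet variances at scales $b$ and $2b$. Then correct each resulting series by a weighted regression, over all scales from $b$ upward, on the series that have clearly longer memory.
\item[$(S2)$] \textbf{Memory parameter estimation.} Apply wavelet regression at scales of order $a$ to each corrected series.
\end{enumerate}
Our main result is Theorem \ref{t:clt}. With $b\asymp\nu^{1/(1+2\beta)}$, the limit law for known $P$ holds for every $a$ satisfying \eqref{e:a}, uniformly over all invertible $P$ and all memory parameters in a compact interval. Some change to the method of \cite{ADL} is necessary even for fixed and distinct parameters: Proposition \ref{p:fail} shows that their main theorem fails when the parameters are far apart.

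We complement this with three results. First, the optimal order of the amount of $X_k$ left in the $i$-th demixed series is $\nu^{-1/2}$, $(\nu\log\nu)^{-1/2}$ or $\nu^{-(d_k-d_i)}$, according as $d_k-d_i$ is less than, equal to or greater than $1/2$. Step $(S1)$ with fixed $b$ attains all these orders at once (Theorem \ref{t:demix}). Second, the minimax risk for the memory parameters in the maximum norm is of order $(n/\nu)^{\beta/(1+2\beta)}$ for all $n\le\nu$ (Theorem \ref{t:dim}). Third, for correlated components the univariate rate is attainable at every fixed model, whatever the gaps and multiplicities, whereas the uniform rate is no better than its square root (Theorem \ref{t:corr}). Thus independence cannot be dropped from the main result.

Several ideas come from earlier work. Inverse spectral weighting is used in source separation by Pham and Garat \cite{PG}, and in fractional cointegration by Robinson and Hualde \cite{RH} and Hualde and Robinson \cite{HR10}. The threshold $1/2$, and the rates on either side of it, are familiar in cointegrating regression \cite{RH,HR07,HR10}, where the form of the regression is specified in advance. The case $n=1$ of Theorem \ref{t:dim} goes back to Giraitis et al.\ \cite{GRS}. Our lower bound combines their low frequency perturbation with the second moment method for spiked covariance matrices (e.g., Cai et al.\ \cite{CMW}).

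Section \ref{s:prelim} gives the notation and assumptions. Section \ref{s:fixed} develops the two-step method. Sections \ref{s:dim} and \ref{s:corr} treat growing dimension and correlated components. The proofs are in the Appendix.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, $A^*$ for the adjoint of $A$, and $A_i$ for its $i$-th row. The letters $c,C$ denote positive constants, and $x\asymp y$ means $cy\le x\le Cy$. For $x\in[-\pi,\pi]$, put $s=s(x)=|1-e^{-\im x}|$. The difference operator is denoted by $\Delta$.

\subsection{Assumptions}

Fix $\beta\in(0,2]$, $L>0$, real numbers $d_-<d_+$ and an integer $q\ge0$ with $d_+<q+1/2$.

\medskip\noindent{\sc Assumption $(A1)$}: $Y=PX$ with $P\in GL(n,\R)$.

\medskip\noindent{\sc Assumption $(A2)$}: the entries of $\Delta^qX$ are independent, centered, stationary Gaussian sequences with spectral densities
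$$
f_i=s^{2(q-d_i)}g_i,\qquad d_-\le d_1\le\dots\le d_n\le d_+ .
$$

\noindent{\sc Assumption $(A3)$}: each $g_i$ is even and nonnegative, and $|g_i(x)-1|\le L|x|^\beta$.

\medskip
Let $\mathcal M_n$ be the class of these models. Entrywise, this is the semiparametric class of \cite{MRTa}, with the constants $g_i(0)$ absorbed into $P$. The sampled processes of \cite[Section 4]{ADL} have this form, with $\beta$ equal to the exponent called $\beta_*$ there. The $q$ initial values of $X$ are left free. They do not affect our estimators, and in the lower bounds we take $X(1-q)=\dots=X(0)=0$.

\medskip\noindent{\sc Assumption $(W1)$}: $\varphi$ and $\psi$ are the compactly supported scaling function and wavelet of an orthonormal multiresolution analysis. The wavelet has $N_\psi$ vanishing moments, where $N_\psi\ge q$ and $N_\psi>d_+$. For $0\le p<N_\psi$, the function $\sum_kk^p\varphi(\cdot-k)$ is a polynomial of degree $p$.

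\medskip\noindent{\sc Assumption $(W2)$}: $|\widehat\psi(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>1$ with $\beta+1<2d_-+2\alpha$.

\medskip
These conditions hold for Daubechies wavelets of high enough order, and are assumed throughout.

\subsection{Wavelet variances}

Mallat's algorithm produces the coefficients $D(2^j,t)=\sum_\ell h_{j,2^jt-\ell}Y(\ell)$, $j\ge1$. The sequences $(h_{j,2^jt-\ell})_{\ell\in\Z}$ are orthonormal in $\ell^2(\Z)$ and annihilate polynomials of degree less than $N_\psi$. At octave $j$ the sample determines $K_j=\nu2^{-j}+O(1)$ consecutive coefficients, where $K_j\le\nu2^{-j}+1$. Summing over these, set
$$
W(2^j)=\frac1{K_j}\sum_tD(2^j,t)D(2^j,t)^* .
$$
Let $\sigma_{i,j}^2$ be the variance of a wavelet coefficient of $X_i$ at octave $j$. By Lemma \ref{l:wave}, there is a $j_0$ such that, uniformly over all the models,
\begin{equation}\label{e:theta}
\theta_i(j):=\sigma^2_{i,j+1}/\sigma^2_{i,j}=4^{d_i}\big(1+O(2^{-j\beta})\big),\qquad j\ge j_0 .
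\end{equation}
We also need the limiting variance constant and the limiting correlations of the coefficients,
$$
\mathcal K(d)=\int_\R\frac{|\widehat\psi(x)|^2}{|x|^{2d}}dx,\qquad
\rho_d(u,t)=\frac{2^{u(1/2-d)}}{\mathcal K(d)}\int_\R\frac{\widehat\psi(2^ux)\overline{\widehat\psi(x)}}{|x|^{2d}}e^{\im tx}dx .
$$

\section{Wavelet-based estimation: fixed dimension}\label{s:fixed}

In this section $n$ is fixed. Fix octaves $0\le j_1<\dots<j_m$ and weights with $\sum_lw_l=0$ and $2\sum_lj_lw_l=1$. For a matrix $B$ and a dyadic scale $a$, wavelet regression on the entries of $BY$ gives
\begin{equation}\label{e:dhat}
\widehat d_i(B)=\sum_{l=1}^mw_l\log_2\big(BW(a2^{j_l})B^*\big)_{ii},\qquad i=1,\dots,n.
\end{equation}
The benchmark is $\widehat{\mathbf d}(P^{-1})$, which is computed from the hidden process.

\subsection{Joint diagonalization at fixed scales}

For $b=2^J$, choose $\widetilde B$ measurably so that
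\begin{equation}\label{e:ejd}
\widetilde BW(b)\widetilde B^*=I,\qquad \widetilde BW(2b)\widetilde B^*=\diag(\lambda_1,\dots,\lambda_n),\qquad\lambda_1\le\dots\le\lambda_n .
\end{equation}
Let $\bar d_i(J)$ be the point of $[d_-,d_+]$ nearest to $\frac12\log_2\lambda_i$. If $W(b)$ is singular, set $\widetilde B=I$ and $\bar d_i(J)=d_-$. The estimator of \cite{ADL}, for the octaves $J$ and $J+1$, is $\widehat{\mathbf d}(\widetilde B)$ with $J$ fixed. It is used under the identifiability condition
\begin{equation}\label{e:ident}
\theta_1(J)<\dots<\theta_n(J).
\end{equation}
By \eqref{e:theta}, this holds for all large $J$ when the $d_i$ are distinct.

An error of order $\nu^{-1/2}$ in $\widetilde B$ leaves a small multiple of $X_2$ in the first demixed series. At scale $a$, its relative size is multiplied by $a^{d_2-d_1}$. This has the following consequence.

\begin{proposition}\label{p:fail}
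Fix a model in $\mathcal M_2$ with $\delta=d_2-d_1>0$, and $J\ge j_0$ satisfying \eqref{e:ident}. Take $m=2$ and $(j_1,j_2)=(0,1)$, and assume \eqref{e:a}.
\begin{itemize}
\item[$(i)$] If $a^{4\delta-1}/\nu\to\infty$, then $\sqrt{\nu/a}\,(\widehat d_1(\widetilde B)-d_1)\to+\infty$ in probability. When $\delta\ge(1+\beta)/2$, this happens for every $a$ satisfying \eqref{e:a}.
\item[$(ii)$] If $a^{2\delta}/\nu\to\infty$, then $\widehat d_1(\widetilde B)\to d_2$ in probability.
\end{itemize}
\end{proposition}

\begin{example}
Mix two sampled fractional Brownian motions with Hurst exponents $0.1$ and $0.9$. Then $\delta=0.8$ and $\beta=1.2$. The choice $a\asymp\nu^{2/3}$ satisfies \eqref{e:a}, but the estimator of the smaller exponent converges to the larger one.
\end{example}

\begin{remark}
The central limit theorems for the memory parameters in Sections 3.3 and 4.2 of \cite{ADL} (we refer to the arXiv version) therefore need a further restriction on $a$. In their Appendix B, two matrix factors $I+O_P(\nu^{-1/2})$ are discarded by Slutsky's theorem, although the entries of the matrix between them have different orders of magnitude. Their theorem on the demixing matrix is not affected by this.
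\end{remark}

\subsection{Corrected demixing (step $(S1)$)}

\begin{definition}\label{d:S1}
Let $\widetilde B$ be as in \eqref{e:ejd}, and take the pilot estimates $\bar d_i=\bar d_i(\lfloor\frac12\log_2\nu\rfloor)$. For each $i$, let $r(i)$ be the smallest $r\ge i$ such that $r=n$ or $\bar d_{r+1}-\bar d_r\ge1/(4n)$. The $i$-th row of the corrected demixing matrix $\widehat B$ is a minimizer of
\begin{equation}\label{e:gls}
\sum_{j\ge J:\ K_j\ge2n}4^{-j\bar d_i}K_j\,yW(2^j)y^*
\qquad\text{over}\qquad y\in\widetilde B_i+\operatorname{span}\{\widetilde B_k:k>r(i)\}.
\end{equation}
\end{definition}

The correction costs one linear least squares problem per row. The rows of a demixing matrix matter only up to scale, so we measure its error by the ratios $(\widehat BP)_{ik}/(\widehat BP)_{ii}$. Put
$$
\varepsilon_\nu(\delta)=\begin{cases}\nu^{-1/2},&\delta<1/2,\\(\nu\log\nu)^{-1/2},&\delta=1/2,\\ \nu^{-\delta},&\delta>1/2.\end{cases}
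$$

\begin{theorem}\label{t:demix}
Fix a model in $\mathcal M_n$ and indices $i\ne k$.
\begin{itemize}
\item[$(i)$] If $J\ge j_0$ is fixed and satisfies \eqref{e:ident}, then
$$
(\widehat BP)_{ik}/(\widehat BP)_{ii}=O_P\big(\varepsilon_\nu(d_k-d_i)\big).
$$
\item[$(ii)$] Suppose $\inf g_i>0$. There is $c>0$ such that, for every $\nu\ge2$ and every estimator $B$, even one that uses the spectral densities of $X$,
$$
\sup_{P\in GL(n,\R)}\Pb\Big(|(BP)_{ik}|\ge c\,\varepsilon_\nu(d_k-d_i)\,|(BP)_{ii}|\Big)\ge\frac14 .
$$
\end{itemize}
\end{theorem}

In particular, the rate $\sqrt\nu$ of \cite{ADL} is optimal exactly for the entries with $d_k-d_i<1/2$.

\subsection{Estimation of the memory parameters after demixing (step $(S2)$)}

Our estimator is $\widehat{\mathbf d}=\widehat{\mathbf d}(\widehat B)$. The asymptotic variance of univariate wavelet regression is the positive continuous function
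$$
v(d)=\frac{2}{(\log2)^2}\sum_{l,l'=1}^mw_lw_{l'}\,2^{\min(j_l,j_{l'})}\sum_{t\in\Z}\rho_d(|j_l-j_{l'}|,t)^2 .
$$

\begin{theorem}\label{t:clt}
Let the dyadic scales $a$ and $b=2^J$ satisfy
\begin{equation}\label{e:ab}
\nu/b^{1+2\beta}=O(1),\qquad b/a\to0,\qquad a/\nu\to0 .
\end{equation}
Let the model vary arbitrarily in $\mathcal M_n$ with $\nu$. Then
$$
\Big(\sqrt{\frac{\nu}{a\,v(d_i)}}\;(\widehat d_i-d_i)\Big)_{i=1,\dots,n}\ \stackrel d\longrightarrow\ \mathcal N(0,I).
$$
Equivalently, the convergence is uniform over $\mathcal M_n$. The same statement holds for $\widehat{\mathbf d}(P^{-1})$. If $b\asymp\nu^{1/(1+2\beta)}$, then \eqref{e:ab} is equivalent to \eqref{e:a}.
\end{theorem}

\begin{remark}
No condition like \eqref{e:ident} is imposed. If $X_1$ and $X_2$ have the same law, $P$ is not identifiable and step $(S1)$ returns a random rotation of the two. Because $b/a\to0$, this rotation is asymptotically independent of the fluctuations at scale $a$, whose limit law is rotation invariant. In particular, $\sqrt{\nu/(2a\,v(\bar d_1))}\,(\widehat d_2-\widehat d_1)$ is asymptotically standard normal uniformly over the whole hypothesis $d_1=d_2$. For this, the entries of $\widehat{\mathbf d}$ must not be reordered.
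\end{remark}

Under \eqref{e:ident}, the estimator is close to the benchmark on the same sample. This holds with no bias condition on $a$.

\begin{corollary}\label{c:oracle}
In the setting of Theorem \ref{t:demix}$(i)$, for every dyadic $a\ge b$ with $a/\nu\to0$,
$$
\widehat{\mathbf d}(\widehat B)-\widehat{\mathbf d}(P^{-1})=O_P(a/\nu).
$$
\end{corollary}

\begin{remark}
Proposition \ref{p:fail}, Theorems \ref{t:demix}$(i)$ and \ref{t:clt}, and Corollary \ref{c:oracle} also hold for measurements in continuous time, with an orthonormal wavelet basis. See Remark \ref{r:cont}.
\end{remark}

\section{Wavelet-based estimation: arbitrary dimension}\label{s:dim}

The generalized eigenvalues in \eqref{e:ejd} do not depend on $P$. They are rate optimal in every dimension.

\begin{theorem}\label{t:dim}
There are constants $c,C>0$ such that, for all $1\le n\le\nu$,
$$
c\Big(\frac n\nu\Big)^{\frac\beta{1+2\beta}}\le\inf_{\mathbf d'}\ \sup_{\mathcal M_n}\ \E\max_{1\le i\le n}|d'_i-d_i|\le C\Big(\frac n\nu\Big)^{\frac\beta{1+2\beta}},
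$$
where the infimum is over all estimators. The upper bound is attained by $\bar{\mathbf d}(J)$ with $2^J\asymp(\nu/n)^{1/(1+2\beta)}$.
\end{theorem}

\begin{remark}
In this range, uniformly consistent estimation of all the memory parameters is thus possible if and only if $n=o(\nu)$. If $P$ is known, the same proof with a union bound over the entries gives a risk of order at most $(\log(2n)/\nu)^{\beta/(1+2\beta)}$. Hence unknown mixing leaves the minimax rate unchanged precisely when $n$ stays bounded.
\end{remark}

\section{On the case of correlated hidden components}\label{s:corr}

We now replace $(A2)$ and $(A3)$ by the following condition, in which $\mathsf D=\diag(d_1,\dots,d_n)$ and $d_-\le d_1\le\dots\le d_n\le d_+$.

\medskip\noindent{\sc Assumption $(A2')$}: $\Delta^qX$ is a centered stationary Gaussian sequence with spectral density matrix $s^{2q}s^{-\mathsf D}G(x)s^{-\mathsf D}$. The matrix $G(0)$ is real and positive definite with unit diagonal, and $\|G(x)-G(0)\|\le L|x|^\beta$.

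\medskip
This covers the sampled, time reversible operator fractional Brownian motions of \cite{AD,LDWA} whose Hurst matrix is diagonalizable over $\R$, with $\beta=\min(2,2d_1)$.

For $p=1,\dots,n$, let $y_p(l)$ be the $p$-th elementary symmetric function of the eigenvalues of $W(a)^{-1}W(a2^l)$. As a function of $l$, it is close to a finite sum of exponentials with largest base $4^{d_{n-p+1}+\dots+d_n}$. We extract this base by Prony's method in its matrix pencil form (Hua and Sarkar \cite{HS}).

\begin{definition}
Let $k_p$ be the number of singular values of $(y_p(l+l'))_{0\le l,l'<4^n}$ that exceed $(a/\nu)^{1/4}$. Let $\zeta_0=1$, and let $\zeta_p$ be the spectral radius of
\begin{equation}\label{e:pencil}
\big[(y_p(l+l'))_{0\le l,l'<k_p}\big]^{-1}\,(y_p(l+l'+1))_{0\le l,l'<k_p}.
\end{equation}
Set $\check d_{n-p+1}=\frac12\log_2(\zeta_p/\zeta_{p-1})$, or zero if this is undefined.
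\end{definition}

\begin{theorem}\label{t:corr}
\begin{itemize}
\item[$(i)$] Fix any model satisfying $(A1)$ and $(A2')$. If $a\asymp\nu^{1/(1+2\beta)}$, then $\check{\mathbf d}-\mathbf d=O_P(\nu^{-\beta/(1+2\beta)})$. Under \eqref{e:a}, $\sqrt{\nu/a}\,(\check{\mathbf d}-\mathbf d)$ converges to a centered, possibly singular, Gaussian law.
\item[$(ii)$] Let $\varrho\in(0,1)$. There is $c>0$ such that, for all large $\nu$ and every estimator $\mathbf d'$,
$$
\sup\ \E|d'_1-d_1|\ge c\,\nu^{-\beta/(2+4\beta)},
$$
where the supremum is over the bivariate models satisfying $(A1)$, $(A2')$ and $|G_{12}(0)|\le\varrho$.
\end{itemize}
\end{theorem}

\begin{remark}
Part $(i)$ shows that the conditions on gaps and multiplicities in \cite{AD,LDWA} are not forced by the model. The estimator uses many octaves, and we do not propose it for practical use. Three questions are left open: the exact uniform rate under $(A2')$, the limit law of $\widehat B$, and adaptation to an unknown $\beta$.
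\end{remark}

\appendix

\section{Wavelet coefficients of the hidden process}

The constants in this section do not depend on $n$ or on the model in $\mathcal M_n$. Let $\xi_{i,j}=(\xi_{i,j,t})_t$ be the wavelet coefficients of $X_i$ at octave $j$, divided by $\sigma_{i,j}$. Let $\Gamma_i(j,j')=\Cov(\xi_{i,j},\xi_{i,j'})$, viewed as an operator on $\ell^2(\Z)$.

\begin{lemma}\label{l:wave}
There are $j_0$ and $\kappa>0$ such that, for $j,j'\ge j_0$:
\begin{itemize}
\item[$(i)$] $|\sigma_{i,j}^2/(\mathcal K(d_i)4^{jd_i})-1|\le C2^{-j\beta}\le1/2$;
\item[$(ii)$] $\|\Gamma_i(j,j')\|\le C2^{-\kappa|j-j'|}$, so that the covariance operator of $(\xi_{i,j})_{j\ge j_0}$ has norm at most $C$;
\item[$(iii)$] the covariance operator of $(\xi_{i,j},\dots,\xi_{i,j+j_m})$ is at least $cI$;
\item[$(iv)$] for fixed $u\ge0$, if $j\to\infty$ and $d_i\to d$, then $\Gamma_i(j+u,j)\to(\rho_d(u,t'-2^ut))_{t,t'}$ in operator norm.
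\end{itemize}
\end{lemma}

\begin{proof}
We use Theorem 1 of \cite{MRTa}, in the following form. Let $g$ satisfy $(A3)$ with an exponent $\beta'\in(0,2]$, let $e$ range over a compact subset of $((1+\beta')/2-\alpha,N_\psi)$, and fix $u\ge0$. For a sequence with generalized spectral density $s^{-2e}g$, take the cross-spectral density of the coefficients at octaves $j+u$ and $j$, the latter being grouped in blocks of length $2^u$. After division by $4^{je}$, it is uniformly within $C2^{-j\beta'}$ of the corresponding density, at octaves $u$ and $0$, of the continuous time process with spectral density $|x|^{-2e}$. This limit is jointly continuous in the frequency and in $e$.

The norm of a cross-covariance operator is at most $2\pi$ times the supremum of the cross-spectral density. This gives $(i)$ and $(iv)$. Next, for a finitely supported $y$, let $h$ be the sequence $\ell\mapsto\sum_ty_th_{j,2^jt-\ell}$. Taking $u=0$, $g\equiv1$ and $\beta'$ small gives
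\begin{equation}\label{e:weighted}
\int_{-\pi}^\pi|\widehat h|^2s^{-2e}dx\le C4^{je}\|y\|^2
\end{equation}
for $e$ in any compact subset of $(1/2-\alpha,N_\psi)$. Choose $\kappa>0$ so that this interval contains $[-\kappa,\kappa]$ and $[d_--\kappa,d_++\kappa]$.

Let $j\le j'$, and let $h'$ be built from $y'$ at octave $j'$. Since $g_i\le C$, the Cauchy--Schwarz inequality and \eqref{e:weighted} with $e=d_i\pm\kappa$ give
$$
\Big|\int\widehat h\,\overline{\widehat{h'}}\,s^{-2d_i}g_i\,dx\Big|\le C\,2^{j(d_i+\kappa)}2^{j'(d_i-\kappa)}\|y\|\|y'\| .
$$
Together with $(i)$, this proves $(ii)$.

For $(iii)$, let $h$ be a combination of filters from the octaves $j,\dots,j+j_m$, with a unit vector of coefficients. By orthonormality $\int|\widehat h|^2=2\pi$, and by \eqref{e:weighted}, $\int|\widehat h|^2(2^js)^{\pm2\kappa}\le C$. So for a large constant $A$, half of the mass of $|\widehat h|^2$ lies in $\{A^{-1}\le2^js\le A\}$. On this set $s^{-2d_i}g_i\ge c4^{jd_i}$, provided $j_0$ is large.
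\end{proof}

\begin{remark}\label{r:cont}
In continuous time, let $X_i$ have generalized spectral density $|x|^{-2d_i}g_i(x)$, where $g_i\le C$ and $(A3)$ holds on $\R$. Then \eqref{e:weighted} holds on $\R$ with $|x|$ in place of $s$, because $\sum_k|\widehat\psi(x+2\pi k)|^2|x+2\pi k|^{-2e}$ is bounded. For $g_i\equiv1$, parts $(i)$ and $(iv)$ follow from exact scaling. By \eqref{e:weighted} with $e=d_i-\beta/2$, the term $g_i-1$ adds a relative error $O(2^{-j\beta})$. The proofs of $(ii)$ and $(iii)$ are unchanged. The results of Section \ref{s:fixed}, other than the lower bound, use the spectral densities only through Lemma \ref{l:wave}.
\end{remark}

From now on, $\xi_{i,j}$ is restricted to the $K_j$ available shifts. With $S_j=\diag(\sigma_{1,j},\dots,\sigma_{n,j})$,
\begin{equation}\label{e:W}
W(2^j)=PS_j(I+E_j)S_jP^*,\qquad (E_j)_{ik}=K_j^{-1}\langle\xi_{i,j},\xi_{k,j}\rangle-1_{\{i=k\}} .
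\end{equation}

\begin{lemma}\label{l:conc}
If $j\ge j_0$ and $n\le K_j$, then $\E\|E_j\|\le C\sqrt{n/K_j}$.
\end{lemma}

\begin{proof}
For a unit vector $x$, we have $x^*E_jx=K_j^{-1}\|\sum_ix_i\xi_{i,j}\|^2-1$. By independence and Lemma \ref{l:wave}$(ii)$, the covariance matrix of $\sum_ix_i\xi_{i,j}$ has trace $K_j$ and norm at most $C$. Bernstein's inequality for weighted chi-square variables gives
$$
\Pb\big(|x^*E_jx|>C(\sqrt{y/K_j}+y/K_j)\big)\le2e^{-y},\qquad y>0 .
$$
The norm $\|E_j\|$ is at most twice the maximum of $|x^*E_jx|$ over a $1/4$-net of the sphere, and there is such a net with at most $9^n$ points. Take a union bound and integrate.
\end{proof}

\section{Proofs and auxiliary results: Section \ref{s:fixed}}

Write
$$
M=\nu/b,\qquad N=\nu/a,\qquad R=a/b,\qquad U=\widetilde BPS_J,\qquad V=\widehat BPS_J .
$$
Thus $U$ and $V$ are the two demixing matrices in the coordinates of $X$, standardized at scale $b$. The \emph{fixed regime} is the setting of Theorem \ref{t:demix}$(i)$, and the \emph{growing regime} is that of Theorem \ref{t:clt}. In the latter, all stochastic orders refer to the given sequence of models. In both regimes $M\to\infty$.

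\begin{lemma}\label{l:ejd}
\begin{itemize}
\item[$(i)$] For $J\ge j_0$, $\max_i|\bar d_i(J)-d_i|\le C(\|E_J\|+\|E_{J+1}\|+2^{-J\beta})$, where $C$ does not depend on $n$.
\item[$(ii)$] In both regimes,
\begin{equation}\label{e:U}
UU^*=I+O_P(M^{-1/2}),\qquad U_{ik}(d_k-d_i)=O_P(M^{-1/2}).
\end{equation}
In the fixed regime, $U_{ik}=O_P(M^{-1/2})$ for all $k\ne i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta=\diag(\theta_1(J),\dots,\theta_n(J))$, and let $\theta_{(i)}$ be its ordered entries. By \eqref{e:ejd} and \eqref{e:W},
\begin{equation}\label{e:eig}
U(I+E_J)U^*=I,\qquad U_i\big[\Theta^{1/2}(I+E_{J+1})\Theta^{1/2}-\lambda_i(I+E_J)\big]=0 .
\end{equation}
Put $\epsilon=\|E_J\|+\|E_{J+1}\|$. If $\epsilon\le1/2$, the Courant--Fischer principle gives $|\log(\lambda_i/\theta_{(i)})|\le C\epsilon$. Sorting does not increase distances in the maximum norm, so \eqref{e:theta} gives $|\log(\theta_{(i)}/4^{d_i})|\le C2^{-J\beta}$. This proves $(i)$, which is trivial for $\epsilon>1/2$.

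By Lemma \ref{l:conc}, $\epsilon=O_P(M^{-1/2})$. So \eqref{e:eig} gives the first relation in \eqref{e:U}, and also $U_{ik}(\theta_k(J)-\theta_{(i)})=O_P(M^{-1/2})$. In the fixed regime we conclude by \eqref{e:ident}. In the growing regime we conclude by \eqref{e:theta}, since $b^{-\beta}=O(M^{-1/2})$.
\end{proof}

Define
$$
T_M(\delta)=M\sum_{l\ge0:\ 2^l\le M}2^{l(2\delta-1)} .
$$
Keeping one term of the sum shows that
\begin{equation}\label{e:Tlow}
T_M(\delta)\ge M,\qquad T_M(\delta)\ge NR^{2\delta}\quad(b\le a\le\nu).
\end{equation}
Moreover, $T_M(\delta)\le CM$ for $\delta\le1/4$. For fixed $b$ and $\delta$, we have $T_M(\delta)^{-1/2}\asymp\varepsilon_\nu(\delta)$. The next proposition describes the effect of the correction.

\begin{proposition}\label{p:key}
In both regimes, $V=U+O_P(M^{-1/2})$, and
$$
V_{ik}=O_P\big(T_M(d_k-d_i)^{-1/2}\big)\qquad\text{whenever }d_k-d_i>1/4 .
$$
\end{proposition}

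\begin{proof}
Fix $i$, and write $\delta_k=d_k-d_i$, $\delta_k^+=\max(\delta_k,0)$ and $T_k=T_M(\delta_k)$.

\emph{Step 1: reduction.} By Lemmas \ref{l:conc} and \ref{l:ejd}$(i)$, the pilot estimates have error $O_P(\nu^{-1/4}+\nu^{-\beta/2})$. When all these errors are at most $1/(24n)$, the index $r=r(i)$ satisfies
\begin{equation}\label{e:r}
d_r-d_i\le1/4,\qquad\text{and either}\quad r=n\quad\text{or}\quad d_{r+1}-d_r\ge1/(6n).
\end{equation}
There are at most $n$ values of $r$. So it suffices to analyze \eqref{e:gls} for a deterministic $r\ge i$ satisfying \eqref{e:r}, which we may take constant along a subsequence. If $r=n$, then $V_i=U_i$ and there is nothing to prove.

Otherwise, let $\mathsf L=\{1,\dots,r\}$ and $\mathsf H=\{r+1,\dots,n\}$. Every $k$ with $\delta_k>1/4$ lies in $\mathsf H$. By \eqref{e:U} and \eqref{e:r}, the blocks $U_{\mathsf{LH}}$ and $U_{\mathsf{HL}}$ are $O_P(M^{-1/2})$, and $U_{\mathsf{HH}}U_{\mathsf{HH}}^*\to I$ in probability. Set
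$$
F=U_{\mathsf{HH}}^{-1}U_{\mathsf{HL}}=O_P(M^{-1/2}),\qquad u=U_{i\mathsf L}-U_{i\mathsf H}F=U_{i\mathsf L}+O_P(M^{-1}).
$$
The rows $U_k$, $k\in\mathsf H$, span the same space as the rows of $(F,I)$. Hence
\begin{equation}\label{e:Vi}
V_i=(u-\gamma F,\,-\gamma)
\end{equation}
for a row vector $\gamma=(\gamma_k)_{k\in\mathsf H}$. Since $T_k\ge M$, it suffices to prove that $\gamma_k=O_P(T_k^{-1/2})$.

Let $l\ge0$ range over the indices with $K_{J+l}\ge2n$. They all satisfy $2^l\le M$, they include every $l$ with $2^l\le cM$, and $K_{J+l}\asymp M2^{-l}$ for each of them. Let $x_k$ be the concatenation over $l$ of the vectors
$$
x_{k,l}=2^{-ld_i}\frac{\sigma_{k,J+l}}{\sigma_{k,J}}\,\xi_{k,J+l}.
$$
The scalar factor here is of order $2^{l\delta_k}$, so $\E\|x_k\|^2\asymp T_k$. Put $\omega_l=4^{l(d_i-\bar d_i)}$. Then $\max_l|\omega_l-1|=o_P(1/\log\nu)$. Let $\langle\cdot,\cdot\rangle_\omega$ be the inner product that gives weight $\omega_l$ to block $l$. By \eqref{e:gls} and \eqref{e:Vi}, $\gamma$ minimizes $\|y-\sum_{k\in\mathsf H}\gamma_k\widetilde x_k\|_\omega$, where
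$$
y=\sum_{p\in\mathsf L}u_px_p,\qquad\widetilde x_k=x_k+\sum_{p\in\mathsf L}F_{kp}x_p .
$$
For $p\in\mathsf L$ we have $\delta_p\le1/4$, so $T_p\le CM$. Therefore
\begin{equation}\label{e:small}
\|y\|=O_P(M^{1/2}),\qquad\|\widetilde x_k-x_k\|=O_P(1).
\end{equation}

\emph{Step 2: the cross products.} Let $p\in\mathsf L$ and $k\in\mathsf H$. The variable $\langle x_p,x_k\rangle$ is centered. By Lemmas \ref{l:wave}$(ii)$ and \ref{l:gauss}$(i)$, its variance is at most
$$
CT_M(\delta_p+\delta_k)\le CM^{2\delta_p^+}T_k .
$$
The same bound holds for each of its $O(\log\nu)$ summands $\langle x_{p,l},x_{k,l}\rangle$. As $\max_l|\omega_l-1|=o_P(1/\log\nu)$, it follows that $\langle x_p,x_k\rangle_\omega=O_P(M^{\delta_p^+}T_k^{1/2})$.

We claim that $u_pM^{\delta_p^+}=O_P(1)$. This is clear if $\delta_p\le1/\log M$. Otherwise \eqref{e:U} gives $u_p=O_P(M^{-1/2}\log M)$, while $M^{\delta_p}\le M^{1/4}$. Using also \eqref{e:small}, we obtain
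\begin{equation}\label{e:cross}
\langle y,\widetilde x_k\rangle_\omega=O_P(T_k^{1/2}),\qquad k\in\mathsf H .
\end{equation}

\emph{Step 3: the Gram matrix.} For $k\in\mathsf H$, let
$$
Q_k=\sum_l\operatorname{dist}\big(x_{k,l},\ \operatorname{span}\{x_{k',l}:k'\in\mathsf H\setminus\{k\}\}\big)^2 .
$$
Given the other $x_{k'}$, this is a nonnegative quadratic form in the centered Gaussian vector $x_k$. By Lemma \ref{l:wave}$(iii)$, its conditional mean is at least $c\sum_l(K_{J+l}-n)4^{l\delta_k}\ge cT_k$. Lemma \ref{l:gauss}$(iii)$ then gives $T_k/Q_k=O_P(1)$. For all real numbers $\alpha_k$,
$$
\Big\|\sum_{k\in\mathsf H}\alpha_kT_k^{-1/2}x_k\Big\|^2\ge\max_{k\in\mathsf H}\alpha_k^2\,Q_k/T_k .
$$
So the Gram matrix of the vectors $T_k^{-1/2}x_k$ has an inverse of order $O_P(1)$. By \eqref{e:small}, replacing $x_k$ by $\widetilde x_k$ moves these vectors by $o_P(1)$. Also, the norms $\|\cdot\|$ and $\|\cdot\|_\omega$ agree up to a factor $1+o_P(1)$. Hence the $\omega$-Gram matrix of the vectors $T_k^{-1/2}\widetilde x_k$ also has an inverse of order $O_P(1)$. The normal equations and \eqref{e:cross} now give $T_k^{1/2}\gamma_k=O_P(1)$.
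\end{proof}

The following identity is used in the next three proofs. Write $a=2^{J_a}$, fix $i$, and let $\delta_k=d_k-d_i$. For $0\le j\le j_m$, define the row vector $z^{(j)}$ by
$$
z_k^{(j)}=V_{ik}\,\frac{\sigma_{k,J_a+j}/\sigma_{k,J}}{\sigma_{i,J_a+j}/\sigma_{i,J}},
$$
and put $z=z^{(0)}$. By \eqref{e:W} and Lemma \ref{l:wave}$(i)$,
\begin{gather}
\big(\widehat BW(a2^j)\widehat B^*\big)_{ii}=\frac{\sigma^2_{i,J_a+j}}{\sigma^2_{i,J}}\;z^{(j)}(I+E_{J_a+j})z^{(j)*},\label{e:id}\\
z_k=V_{ik}R^{\delta_k}\big(1+O(b^{-\beta})\big),\qquad z_k^{(j)}=z_k2^{j\delta_k}\big(1+O(a^{-\beta})\big).\label{e:z}
\end{gather}

\begin{proof}[Proof of Theorem \ref{t:clt}]
By compactness, we may assume that $d_i\to d_i^\infty$ for all $i$. Note that $a^{-\beta}\le b^{-\beta}=O(M^{-1/2})=o(N^{-1/2})$.

\emph{Step 1: linearization.} We claim that, for every $k$,
\begin{equation}\label{e:claim}
z_k=U_{ik}+o_P(1),\qquad z_k^2|\delta_k|=o_P(N^{-1/2}).
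\end{equation}
By \eqref{e:U} and Proposition \ref{p:key}, $V_{ik}=O_P(1)$ and $V_{ik}\delta_k=O_P(M^{-1/2})$. There are three cases.
\begin{itemize}
\item If $|\delta_k|\le M^{-1/8}$, then $R^{\delta_k}\to1$ because $1\le R\le M$. So $z_k=U_{ik}+o_P(1)$ and $z_k^2|\delta_k|=O_P(M^{-1/2})$.
\item If $|\delta_k|>M^{-1/8}$ and $\delta_k\le1/4$, then $U_{ik}=o_P(1)$ and $z_k=O_P(M^{-3/8}R^{1/4})$. So $z_k^2=O_P(M^{-1/4}N^{-1/2})$.
\item If $\delta_k>1/4$, then $U_{ik}=o_P(1)$, and $z_k=O_P(N^{-1/2})$ by Proposition \ref{p:key} and \eqref{e:Tlow}.
\end{itemize}
This proves \eqref{e:claim}. By \eqref{e:z}, it follows that
$$
z^{(j)}=U_i+o_P(1),\qquad\|z^{(j)}\|^2=\|z\|^2+o_P(N^{-1/2}),\qquad\|z\|^2=1+o_P(1).
$$
Now take logarithms in \eqref{e:id} and use $E_{J_a+j}=O_P(N^{-1/2})$. The terms that do not depend on $j$ cancel in \eqref{e:dhat}. By Lemma \ref{l:wave}$(i)$,
\begin{equation}\label{e:lin}
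\sqrt N(\widehat d_i-d_i)=(UZU^*)_{ii}+o_P(1),\qquad Z:=\frac{\sqrt N}{\log2}\sum_{l=1}^mw_lE_{J_a+j_l}.
\end{equation}
For $\widehat{\mathbf d}(P^{-1})$, the same expansion with $U=I$ follows directly from \eqref{e:W}.

\emph{Step 2: the limit of $Z$.} By independence, distinct entries of $Z$ on or above the diagonal are uncorrelated. Let $j=J_a+j_l$ and $j+u=J_a+j_{l'}$, with $u\ge0$. By Isserlis' formula,
$$
N\Cov\big((E_{j+u})_{ik},(E_j)_{ik}\big)=\frac{(1+1_{\{i=k\}})N}{K_{j+u}K_j}\,\big\langle\Gamma_i(j+u,j),\Gamma_k(j+u,j)\big\rangle_{\HS},
$$
where the matrices are restricted to the available shifts. They have rank at most $K_{j+u}$, so by Lemma \ref{l:wave}$(iv)$ we may replace them by their limits, at the cost of $o(1)$. The sequences $\rho_d(u,\cdot)$ are square summable. By dominated convergence, the expression tends to
$$
(1+1_{\{i=k\}})\,2^{j_l}\sum_{t\in\Z}\rho_{d_i^\infty}(u,t)\rho_{d_k^\infty}(u,t).
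$$
Any linear combination of the entries of $Z$ is a centered quadratic form, with matrix of norm $O(N^{-1/2})$, in a Gaussian vector whose covariance has bounded norm. By Lemma \ref{l:gauss}$(ii)$, $Z$ converges in law to a symmetric Gaussian matrix $Z^\infty$ with independent entries on and above the diagonal. Moreover,
$$
\Var Z^\infty_{ii}=v(d_i^\infty),\qquad\Var Z_{ik}^\infty=\tfrac12v(d_i^\infty)\quad\text{if }i\ne k\text{ and }d_i^\infty=d_k^\infty .
$$
The function $v$ is continuous by Lemma \ref{l:wave}$(iv)$, and positive by Lemmas \ref{l:wave}$(iii)$ and \ref{l:gauss}$(i)$. Group the indices according to the value of $d_i^\infty$. The diagonal blocks of $Z^\infty$ are then independent multiples of matrices from the Gaussian orthogonal ensemble. Their joint law is therefore invariant under conjugation by block diagonal orthogonal matrices.

\emph{Step 3: independence of $U$ and $Z$.} Let $\mathcal F$ be generated by the vectors $\xi_{i,J}$ and $\xi_{i,J+1}$, $1\le i\le n$. The matrix $U$ is $\mathcal F$-measurable. For $j\ge J_a$, write $\xi_{i,j}=\xi'_{i,j}+\xi''_{i,j}$, where $\xi'_{i,j}=\E(\xi_{i,j}\mid\mathcal F)$. The vectors $\xi''_{i,j}$ are jointly independent of $\mathcal F$. The Gaussian regression formula and Lemma \ref{l:wave}$(ii)$, $(iii)$ give
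$$
\|\Cov\xi'_{i,j}\|\le CR^{-2\kappa},\qquad\|\Cov\xi''_{i,j}\|\le C .
$$
Define $Z''$ like $Z$, with $\xi''$ in place of $\xi$, and center it at its own mean. By Lemma \ref{l:gauss}$(i)$, $\E\|Z-Z''\|^2\le CR^{-2\kappa}\to0$.

Since $U$ is tight and independent of $Z''$, every subsequence has a further subsequence along which $(U,Z)$ converges in law to an independent pair $(U^\infty,Z^\infty)$. By \eqref{e:U}, $U^\infty$ is almost surely orthogonal and block diagonal. By Step 2, conditionally on $U^\infty$, the diagonal of $U^\infty Z^\infty U^{\infty*}$ has law $\mathcal N(0,\diag(v(d_1^\infty),\dots,v(d_n^\infty)))$. In view of \eqref{e:lin}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:demix}$(i)$ and Corollary \ref{c:oracle}]
By Lemma \ref{l:ejd}$(ii)$ and Proposition \ref{p:key}, $|V_{ii}|\to1$ in probability and $V_{ik}=O_P(T_M(\delta_k)^{-1/2})$ for all $k\ne i$. For $\delta_k\le1/4$, this uses $T_M(\delta_k)\asymp M$. Since $\widehat BP=VS_J^{-1}$ and $S_J$ is fixed, Theorem \ref{t:demix}$(i)$ follows.

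By \eqref{e:Tlow} and \eqref{e:z}, $z_k^{(j)}=O_P(N^{-1/2})$ for $k\ne i$, while $z_i^{(j)}=V_{ii}$. So \eqref{e:id} equals
$$
(V_{ii}/\sigma_{i,J})^2\,\big(P^{-1}W(a2^j)(P^{-1})^*\big)_{ii}\,\big(1+O_P(1/N)\big).
$$
The first factor does not depend on $j$ and cancels in \eqref{e:dhat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fail}]
Write $\theta_i=\theta_i(J)$. The second coordinate of the eigenvector equation in \eqref{e:eig}, with $i=1$, gives
$$
\sqrt\nu\,\frac{U_{12}}{U_{11}}=\frac{\sqrt\nu\,\big[\theta_1(E_J)_{12}-\sqrt{\theta_1\theta_2}\,(E_{J+1})_{12}\big]}{\theta_2-\theta_1}+o_P(1).
$$
The numerator is a bilinear form in two independent Gaussian vectors. Its matrix is diagonal, of size $\asymp\nu$, with entries of modulus $\asymp\nu^{-1/2}$. By Lemmas \ref{l:wave}$(ii)$, $(iii)$ and \ref{l:gauss}$(i)$, $(ii)$, it is tight and all its limit laws are nondegenerate Gaussian.

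Use \eqref{e:id} and \eqref{e:z} with $(\widetilde B,U)$ in place of $(\widehat B,V)$, and put $\chi=(z_2/z_1)^2$. Then both $\chi\nu/a^{2\delta}$ and its reciprocal are $O_P(1)$, and
$$
\widehat d_1(\widetilde B)-d_1=\frac12\log_2\frac{1+4^\delta\chi}{1+\chi}+O_P(N^{-1/2}).
$$
The first term on the right is at least $c\min(\chi,1)$, and it tends to $\delta$ as $\chi\to\infty$. Since $\sqrt N\,a^{2\delta}/\nu=(a^{4\delta-1}/\nu)^{1/2}$, both limits follow. Finally, $\delta\ge(1+\beta)/2$ means $4\delta-1\ge1+2\beta$.
\end{proof}

In the lower bounds, the sample is in linear bijection with $(\Delta^qY(t))_{1\le t\le\nu}$. We write $\Sigma(f)$ for the covariance matrix of $\nu$ consecutive values of a stationary sequence with spectral density $f$.

\begin{proof}[Proof of Theorem \ref{t:demix}$(ii)$]
Let $\delta=d_k-d_i$ and $\epsilon=c\,\varepsilon_\nu(\delta)$. Compare $P_0=I$ with $P_1=I+2\epsilon\,\mathbf e_i\mathbf e_k^*$, where $\mathbf e_i,\mathbf e_k$ are coordinate vectors. Given the entries other than the $i$-th, the two laws differ by a shift of the $i$-th entry by $2\epsilon X_k$. Their Kullback--Leibler divergence is therefore $2\epsilon^2\tr(\Sigma(f_i)^{-1}\Sigma(f_k))$. Since $\inf g_i>0$, Lemma \ref{l:toep}$(i)$ bounds the trace by
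$$
C\nu\int_{-\pi}^\pi s^{2(q-d_k)}(s+1/\nu)^{-2(q-d_i)}dx\le C\nu^{2\delta}+C\nu\int_{1/\nu}^\pi x^{-2\delta}dx\le C\varepsilon_\nu(\delta)^{-2}.
$$
For small $c$, Pinsker's inequality shows that the total variation distance is at most $1/2$.

On the other hand, $(BP_1)_{ii}=B_{ii}$ and $(BP_1)_{ik}=B_{ik}+2\epsilon B_{ii}$. So the events $\{|(BP_h)_{ik}|<\epsilon|(BP_h)_{ii}|\}$, $h=0,1$, are disjoint. One of them has probability at most $3/4$ under the corresponding model.
\end{proof}

\section{Proofs: Section \ref{s:dim}}

\begin{proof}[Proof of Theorem \ref{t:dim}]
The upper bound is trivial when $\nu/n$ is bounded. When $\nu/n$ is large, $J\ge j_0$ and $K_{J+1}\ge n$. Lemmas \ref{l:conc} and \ref{l:ejd}$(i)$ then bound the risk by $C(\sqrt{n2^J/\nu}+2^{-J\beta})$, which has the stated order.

For the lower bound, let $s_0=(n/\nu)^{1/(1+2\beta)}\in[1/\nu,1]$ and $h=c_0s_0^\beta$, with a small constant $c_0$. Put
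$$
f=s^{2(q-d_+)},\qquad f'=f\min(1,s/s_0)^{2h}=s_0^{-2h}\,s^{2(q-d_++h)}g,\qquad g=\min(1,s_0/s)^{2h}.
$$
We have $0\le1-g\le2h\log^+(s/s_0)\le(2c_0/\beta)s^\beta$. So for small $c_0$, the density $f'$ is admissible up to a constant factor, with memory parameter $d_+-h$.

Under $\Pb_0$, let the entries of $\Delta^qY$ be independent with spectral density $f$. For $u\in\{\pm n^{-1/2}\}^n$, define $\Pb_u$ by changing the first density to $f'$ and applying an orthogonal matrix with first column $u$. All these models lie in $\mathcal M_n$. We have $d_1=d_+$ under $\Pb_0$, and $d_1=d_+-h$ under each $\Pb_u$.

After whitening by $\Sigma(f)$, the data have covariance $I$ under $\Pb_0$ and $I+uu^*\otimes A$ under $\Pb_u$. The eigenvalues of $A$ are $\mu_t-1$, where $\mu_t\in(0,1]$ are the eigenvalues of $\Sigma(f)^{-1}\Sigma(f')$. A Gaussian integral and the concavity of the logarithm give
$$
\E_0\Big[\frac{d\Pb_u}{d\Pb_0}\frac{d\Pb_{u'}}{d\Pb_0}\Big]=\prod_t\big(1-\langle u,u'\rangle^2(1-\mu_t)^2\big)^{-1/2}\le\exp\big(\Lambda\langle u,u'\rangle^2/2\big),
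$$
where $\Lambda=\sum_t\phi(\mu_t)$ and $\phi(\mu)=-\log(\mu(2-\mu))$. The function $\phi$ is convex on $(0,1]$. Also $\phi(e^{-y})\le y^2$ for $y\ge0$, because the derivative in $y$ is $2(1-e^{-y})/(2-e^{-y})\le2y$. By Lemma \ref{l:toep}$(ii)$,
$$
\Lambda\le Ch^2\nu s_0=Cc_0^2n\le n/2
$$
for small $c_0$.

Now let $u,u'$ be independent and uniform, and let $\zeta$ be an independent standard normal variable. Then
$$
\E e^{\Lambda\langle u,u'\rangle^2/2}=\E e^{\sqrt\Lambda\,\zeta\langle u,u'\rangle}\le\E e^{\Lambda\zeta^2/(2n)}\le\sqrt2 .
$$
So the uniform mixture of the $\Pb_u$ has $\chi^2$-divergence at most $\sqrt2-1$ from $\Pb_0$, and total variation distance at most $1/2$. For any estimator of $d_1$, the mean absolute errors under $\Pb_0$ and under the mixture therefore add up to at least $h/2$.
\end{proof}

\section{Proofs: Section \ref{s:corr}}

\begin{proof}[Proof of Theorem \ref{t:corr}$(i)$]
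In both cases $N=\nu/a\to\infty$ and $a^{-\beta}=O(N^{-1/2})$. For $0\le l<2\cdot4^n$, let
$$
\widehat\Omega_l=(a2^l)^{-\mathsf D}P^{-1}W(a2^l)(P^{-1})^*(a2^l)^{-\mathsf D},\qquad
\Omega=\int_\R|\widehat\psi(x)|^2|x|^{-\mathsf D}G(0)|x|^{-\mathsf D}dx .
$$
The matrix $\Omega$ is positive definite.

With $e=(d_i+d_k)/2$, the generalized cross-spectral density of $X_i$ and $X_k$ is $G_{ik}(0)s^{-2e}+O(s^{-2e+\beta})$. Lemma \ref{l:wave}$(i)$, $(iv)$ applies to the first term. By \eqref{e:weighted}, with $e-\beta/2$ in place of $e$, the second term contributes $O(a^{-\beta})$ in norm to the cross-covariance operators of the normalized coefficients. Hence $\E\widehat\Omega_l=\Omega+O(a^{-\beta})$, and those operators converge in norm to multiples of the limits in Lemma \ref{l:wave}$(iv)$. As in Step 2 of the proof of Theorem \ref{t:clt}, Isserlis' formula and Lemma \ref{l:gauss}$(ii)$ show that the matrices $\sqrt N(\widehat\Omega_l-\E\widehat\Omega_l)$ are jointly asymptotically normal.

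The matrix $W(a)^{-1}W(a2^l)$ is similar to $\widehat\Omega_0^{-1}2^{l\mathsf D}\widehat\Omega_l2^{l\mathsf D}$. So $y_p(l)$ is a smooth function of $(\widehat\Omega_0,\widehat\Omega_l)$. Its value at $(\Omega,\Omega)$ is
$$
y_p^\infty(l)=\sum_{|\mathsf I|=|\mathsf J|=p}(\wedge^p\Omega^{-1})_{\mathsf{IJ}}(\wedge^p\Omega)_{\mathsf{JI}}\;2^{l(d_{\mathsf I}+d_{\mathsf J})},\qquad d_{\mathsf I}=\sum_{i\in\mathsf I}d_i,
$$
where $\wedge^p$ denotes the matrix of $p\times p$ minors. Collect equal bases and drop zero terms. This gives $y_p^\infty(l)=\sum_{t=1}^k\alpha_tx_t^l$ with $k\le4^n$, nonzero $\alpha_t$ and distinct $x_t>0$.

The largest possible base is $4^{d_{n-p+1}+\dots+d_n}$. Its coefficient is the trace of the product of the principal submatrices of $\wedge^p\Omega^{-1}$ and $\wedge^p\Omega$ indexed by the sets with maximal $d_{\mathsf I}$. Both submatrices are positive definite. So this coefficient is positive, and the base does occur.

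By the Vandermonde factorization, the Hankel matrix $(y_p^\infty(l+l'))_{0\le l,l'<4^n}$ has rank $k$, and its leading $k\times k$ block is invertible. Since $y_p-y_p^\infty=O_P(N^{-1/2})$, we have $k_p=k$ with probability tending to one. By the same factorization, the limit of \eqref{e:pencil} has the simple eigenvalues $x_1,\dots,x_k$. The spectral radius is therefore smooth near this limit.

Thus, with probability tending to one, $\check{\mathbf d}$ equals a fixed function of $(\widehat\Omega_l)_l$ that is smooth near $(\Omega,\dots,\Omega)$ and takes the value $\mathbf d$ there. Both claims follow by the delta method.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:corr}$(ii)$]
Put $\gamma=\sqrt{1-\varrho^2}$ and
$$
S=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}-1&\varrho\\-\varrho&1\end{pmatrix},\qquad
Q=\frac1{\sqrt{2+2\gamma}}\begin{pmatrix}1+\gamma&-\varrho\\-\varrho&1+\gamma\end{pmatrix}.
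$$
Direct computation gives $A+A^*=2S$ and $QA=\gamma SQ$. Also, $QQ^*$ has unit diagonal and off-diagonal entry $-\varrho$. So $A$ and $S$ have the same symmetric part but different eigenvalues.

Let $d_0=(d_-+d_+)/2$, $s_0=\nu^{-1/(1+2\beta)}$, $h^2=c_0s_0^\beta$ and $\tau=\log(s_0/s)$. Consider two spectral density matrices for $\Delta^qY$:
$$
F_0=s^{2(q-d_0)}e^{2h\tau S},\qquad
F_1=\begin{cases}s^{2(q-d_0)}e^{h\tau A}e^{h\tau A^*},&s\le s_0,\\F_0,&s>s_0.\end{cases}
$$
The first has independent entries and $d_1=d_0-h$. For the second, $QF_1Q^*=s^{2(q-d_0)}e^{h\gamma\tau S}G\,e^{h\gamma\tau S}$, where
$$
G=QQ^*\quad(s\le s_0),\qquad G=Qe^{-h\tau A}e^{2h\tau S}e^{-h\tau A^*}Q^*\quad(s>s_0).
$$
On $\{s>s_0\}$ we have $h|\tau|\le1$ for large $\nu$. The linear term in $h\tau$ vanishes, so
$$
\|G-QQ^*\|\le Ch^2\tau^2\le Ch^2(s/s_0)^\beta\le L|x|^\beta
$$
for small $c_0$. Hence $F_1$ belongs to the class, with $P=Q^{-1}s_0^{h\gamma S}$ and $d_1=d_0-\gamma h$.

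On $\{s\le s_0\}$, let $H=F_0^{-1/2}F_1F_0^{-1/2}$. The same cancellation gives $\|H-I\|\le Ch^2\tau^2e^{Ch\tau}$, and clearly $\|H^{-1}\|\le e^{Ch\tau}$. The convex function $\phi(\mu)=\mu-1-\log\mu$ satisfies $\phi(\mu)\le(\mu-1)^2/\mu$. So $\|\phi(H)\|\le Ch^4\tau^4e^{Ch\tau}$. Since $h\to0$, Lemma \ref{l:toep}$(ii)$ bounds the Kullback--Leibler divergence $\frac12\sum_t\phi(\mu_t)$ by $Ch^4\nu s_0=Cc_0^2$. For small $c_0$, the total variation distance is at most $1/2$. The two mean absolute errors then add up to at least $(1-\gamma)h/2$, which is of order $\nu^{-\beta/(2+4\beta)}$.
\end{proof}

\section{Useful results}

\begin{lemma}\label{l:gauss}
Let $\eta,\eta'$ be centered, jointly Gaussian vectors, and let $A$ be a symmetric matrix.
\begin{itemize}
\item[$(i)$] $\Var(\eta^*A\eta')\le2\|A\|_{\HS}^2\|\Cov\eta\|\|\Cov\eta'\|$. If $\eta,\eta'$ are equal or independent, and both covariance matrices are at least $cI$, then $\Var(\eta^*A\eta')\ge c^2\|A\|^2_{\HS}$.
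\item[$(ii)$] (\cite[Lemma 4]{MRTb}) If, along a sequence, $\|A\|\|\Cov\eta\|\to0$ and $\Var(\eta^*A\eta)\to\sigma^2<\infty$, then $\eta^*A\eta-\E\eta^*A\eta$ converges in law to $\mathcal N(0,\sigma^2)$.
\item[$(iii)$] If $A\ge0$ and $Q=\eta^*A\eta$ has positive mean, then $\Pb(Q\le\epsilon\,\E Q)\le2\sqrt\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ follows from Isserlis' formula. For $(iii)$, diagonalization gives $\E e^{-yQ}\le(1+2y\,\E Q)^{-1/2}$. Apply Markov's inequality with $y=1/(\epsilon\,\E Q)$.
\end{proof}

The last lemma combines a classical bound for Christoffel functions (see Mastroianni and Totik \cite{MT}) with the convexity argument behind the Berezin--Lieb inequality. We include a proof. Put $\eta_0=\max(0,2(d_+-q))$, and note that $\eta_0<1$.

\begin{lemma}\label{l:toep}
\begin{itemize}
\item[$(i)$] Let $f=s^{2(q-d)}$ with $d\in[d_-,d_+]$. For any spectral density $f'$,
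$$
\tr\big(\Sigma(f)^{-1}\Sigma(f')\big)\le C\nu\int_{-\pi}^\pi f'\,(s+1/\nu)^{-2(q-d)}dx .
$$
\item[$(ii)$] Let $F_0$ be a diagonal matrix of size $1$ or $2$ whose entries are positive multiples of such functions $f$. Let $F_1$ be a real, even, a.e.\ positive definite spectral density matrix that equals $F_0$ on $\{s>s_0\}$, where $1/\nu\le s_0\le1$. Regard $H=F_0^{-1/2}F_1F_0^{-1/2}$ as a function of $\tau=\log(s_0/s)$. Let $\phi\ge0$ be convex on an interval containing the eigenvalues of $H$, with $\phi(1)=0$. Then the eigenvalues $\mu_t$ of $\Sigma(F_0)^{-1}\Sigma(F_1)$ satisfy
$$
\sum_t\phi(\mu_t)\le C\nu s_0\int_0^\infty\|\phi(H)\|\,e^{-(1-\eta_0)\tau}d\tau .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the span of $e^{\im tx}$, $1\le t\le\nu$, and let $(p_t)$ be an orthonormal basis of $\mathcal P$ in $L^2(f)$. Put
$$
k_f(x)=\sum_t|p_t(x)|^2=\sup\Big\{|p(x)|^2:\ p\in\mathcal P,\ \int|p|^2f=1\Big\},\qquad\omega=(s+1/\nu)^{2(q-d)} .
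$$
We show that $k_f\le C\nu/\omega$. This gives $(i)$, since the trace equals $\int f'k_f$.

Take a smooth compactly supported function $\chi$ equal to $1$ on $[0,1]$, and let $\Phi(x)=\sum_t\chi(t/\nu)e^{\im tx}$. Then $p=(2\pi)^{-1}p*\Phi$ for $p\in\mathcal P$. By Poisson summation, $|\Phi|\le C_A\nu(1+\nu s)^{-A}$ for every $A$. Since $s$ is subadditive, $\omega(x)/\omega(y)\le(1+\nu s(x-y))^{2|q-d|}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{e:pt}
|p(x)|^2\omega(x)\le C\nu\int|p|^2\omega .
\end{equation}
Integrating \eqref{e:pt} over $|x|\le c/\nu$, with $c$ small, shows that this interval carries at most half of $\int|p|^2\omega$. Outside it, $\omega\le Cf$. So $\int|p|^2\omega\le C\int|p|^2f$, and \eqref{e:pt} yields $k_f\le C\nu/\omega$.

For $(ii)$, choose a basis $(p_t)$ of vector polynomials that is orthonormal for $F_0$ and diagonalizes the quadratic form given by $F_1$. With $u_t=F_0^{1/2}p_t$, we have $\int\|u_t\|^2=1$ and $\mu_t=\int u_t^*Hu_t$. By the spectral theorem and Jensen's inequality, $\phi(\mu_t)\le\int u_t^*\phi(H)u_t$. The sum $\sum_t\|u_t\|^2$ does not depend on the orthonormal basis. It equals the sum of $fk_f$ over the diagonal entries $f$ of $F_0$. On $\{s\le s_0\}$,
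$$
fk_f\le C\nu\big(1+1/(\nu s)\big)^{\eta_0}\le C\nu e^{\eta_0\tau}.
$$
Elsewhere $\phi(H)=0$. Sum over $t$, and change variables using $|dx|\le Cs_0e^{-\tau}|d\tau|$.
\end{proof}

\end{document}
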